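\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}

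\title[Reconstructing varieties from volume polynomials]{Reconstructing varieties\\ from volume polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every projective variety of dimension at least three over $\Qbar$ is determined, up to generically finite covers and Galois conjugation, by a single volume polynomial. As an application we find a conditional inequality for intersection numbers which holds for divisors on all complex projective threefolds and fails for K\"ahler classes.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

To nef $(1,1)$-classes $\delta_1,\ldots,\delta_n$ on a compact K\"ahler manifold $Y$ of dimension $d$ one attaches the \emph{volume polynomial}
\[
f_\delta(x)=\int_Y(x_1\delta_1+\cdots+x_n\delta_n)^d .
\]
We say that $(Y,\delta)$ is a \emph{realization} of a polynomial $f$ if $f_\delta$ is a positive multiple of $f$. Nef $\RR$-divisors on a complex projective variety give a realization after resolving singularities.

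Volume polynomials of nef divisors, together with their limits, form a flexible class. Ross and S\"uss \cite{RS} studied operations preserving it, such as diagonalization after denormalizing, and their results were completed and extended in \cite{GHMSW}. In two variables \cite{Shephard,HuhMilnor} and in degree two \cite{HHMWW} the class consists of all Lorentzian polynomials in the sense of \cite{BH}. In general there are further constraints \cite{HMWX,Zeng}, and no description is known. We refer to \cite{HuhSurvey} for a survey, and to \cite{Folkerts} for the corresponding problem for convex bodies.

Two questions underlie this realization problem. How much does a volume polynomial know about the variety it comes from? And can transcendental classes have intersection numbers that divisors cannot have? The inequalities of \cite{HMWX}, for instance, hold for both, although the proofs differ.

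The answer to the first question is that from degree three on a volume polynomial can know everything that survives the two operations which obviously preserve it. These are pull-back along a generically finite map and passage to a Galois conjugate $X^\sigma$.

\begin{theorem}[Reconstruction]\label{thm:main}
Let $X$ be a smooth projective variety of dimension $d\geq 3$ over $\Qbar\subset\CC$, and let $A_1,\ldots,A_k$ be very ample divisors on $X$. There are a smooth projective variety $W$, a birational morphism $\pi\colon W\to X$, and basepoint-free divisors $D_1,\ldots,D_n$ on $W$ with $D_i=\pi^*A_i$ for $i\leq k$, such that the following holds.

For every realization $(Y,\delta)$ of $f_D$ there are $\sigma\in\Gal(\Qbar/\QQ)$, a constant $c>0$ and, after replacing $Y$ by a modification, a surjective holomorphic map
\[
\varphi\colon Y\longrightarrow X^\sigma\qquad\text{with}\qquad \delta_i=c\,\varphi^*A_i^\sigma\quad\text{for } i\leq k .
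\]
\end{theorem}

Nothing is assumed about the $\delta_i$ except that they are nef. The intersection numbers alone force $Y$ to be projective, and they force $\delta_1,\ldots,\delta_k$ to be a common multiple of semiample classes. The theorem has the following consequences.

\begin{theorem}[Domination, =Corollary~\ref{cor:domination}]
A compact K\"ahler $d$-fold has a modification which realizes $f_D$ if and only if it dominates a Galois conjugate of $X$.
\end{theorem}

\begin{theorem}[Torelli, =Corollary~\ref{cor:torelli}]
If $X$ is of general type, then the realizations of $f_D$ of least canonical volume are birational to Galois conjugates of $X$. Thus $f_D$ determines $X$ up to birational equivalence and conjugation.
\end{theorem}

For example, the cube of a curve of genus two yields a cubic volume polynomial all of whose realizations are of general type and have infinite fundamental group. In Section~\ref{sec:kahler} we apply Theorem~\ref{thm:main} to the second question.

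\begin{theorem}[K\"ahler classes versus divisors]\label{thm:kahler}
There is a smooth projective threefold with basepoint-free divisors $D_1,\ldots,D_n$ and K\"ahler classes $\kappa_1,\kappa_2,\kappa_3$ whose joint volume polynomial $g(x,y)$ has rational coefficients and the following properties.
\begin{enumerate}
\item It has no realization by nef $\RR$-divisors on a complex projective variety.
\item More strongly, it is not a limit of polynomials $g_m(x,y)$ which have such realizations and for which $g_m(x,0)$ is proportional to $g(x,0)$.
\end{enumerate}
\end{theorem}

The obstruction is an explicit inequality, see Theorem~\ref{thm:inequality}. It may be viewed as a numerical counterpart of Voisin's examples \cite{Voisin}, which separate K\"ahler from projective manifolds by their cohomology rings. Here we only use intersection numbers of $(1,1)$-classes, and only up to a real factor.

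Reconstruction of fields has a long history. Evans and Hrushovski \cite{EH} work with algebraic dependence, which for semiample divisors is recorded by the support of the volume polynomial \cite{GHMSW}. For nef classes there need not be any functions or fibrations to begin with, and the main task is to produce them. We first force enough effective divisors to exist on $Y$. We then attach logarithmic forms to them, in the spirit of the work of Totaro \cite{Totaro} and Pereira \cite{Pereira} on disjoint divisors. Ratios of these forms are meromorphic functions, and the five-term relation shows that they define a homomorphism of fields. The idea that Steinberg relations detect field homomorphisms is due to Bogomolov and Tschinkel \cite{BT}.

\begin{remark}\label{rem:limits}
Theorem~\ref{thm:main} is about realizations and not about limits of realizations. In particular we do not decide whether every K\"ahler volume polynomial is a limit of projective ones, since we cannot remove the condition on $g_m(x,0)$ in Theorem~\ref{thm:kahler}. As far as we know this question is open. We return to it in Conjecture~\ref{con:limit}.
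\end{remark}

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and Conventions}
Throughout, $Y$ is a connected compact K\"ahler manifold of dimension $d$. A \emph{class} on $Y$ is an element of $H^{1,1}(Y,\RR)$, and divisors on $Y$ have real coefficients. In products we do not distinguish a divisor from its class, and a product of top degree stands for its integral. A product of $d-1$ nef classes has non-negative degree on every prime divisor.

A \emph{modification} is a finite sequence of blow-ups along smooth centres. When we replace $Y$ by a modification, all classes and divisors are pulled back. This preserves nefness and intersection numbers, and it is injective on cohomology.

We call a nef class $L$ \emph{split} if $L=H+[N]$ with $H$ a K\"ahler class and $N$ an effective divisor. A nef class with $L^d>0$ contains a K\"ahler current \cite{DP}, and hence becomes split on a modification \cite{Boucksom}. A split class stays split under further modifications, so finitely many such classes can be split at once.

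\subsection{Effective divisors from intersection numbers}
For projective manifolds, statements like the first half of the following proposition go back to Luo \cite{Luo}; see also \cite{HuXiao}. We give a proof which works in the K\"ahler case.

\begin{proposition}\label{prop:effective}
Let $L$ be a split nef class and let $\gamma$ be a class with $\gamma L^{d-1}=\gamma^2L^{d-2}=0$. Then $\gamma$ is the class of a divisor. If $L-\gamma$ is nef, then $\gamma$ is the class of an effective divisor.
\end{proposition}

\begin{proof}
Among all decompositions $L=H+[N]$ choose one for which $\supp N$ is minimal, and put $U=Y\setminus\supp N$. We also write $H$ for a K\"ahler form in this class. Fix a smooth form $\vartheta$ in $L$ and a function $\psi$ with $\vartheta+dd^c\psi=H+[N]$ as currents. Then $\psi$ is smooth on $U$ and tends to $-\infty$ along $N$.

Let $K\subset U$ be compact and $t>0$. The class $L_t=L+tH$ contains a K\"ahler form $\vartheta+tH+dd^cu_t$. Replace $u_t$ by a regularized maximum of $\psi$ and $u_t-C$, with $C$ large. This gives a K\"ahler form $\omega_t\in L_t$ which equals $(1+t)H$ on $K$. Let $\gamma_t$ be the $\omega_t$-harmonic representative of $\gamma$. Its trace is constant, so
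\[
\int_Y|\gamma_t|_{\omega_t}^2\,\omega_t^d
=d^2\,\frac{(\gamma L_t^{d-1})^2}{L_t^d}-d(d-1)\,\gamma^2L_t^{d-2}.
\]
Since $L^d\geq H^d>0$, the right-hand side tends to zero with $t$. Hence $\gamma_t\to0$ in $L^2(K)$, and $\gamma$ pairs to zero with every closed form supported in $K$.

As $K$ was arbitrary, Poincar\'e duality on $U$ shows that $\gamma$ restricts to zero in $H^2(U,\RR)$. The kernel of this restriction is spanned by the components of $N$. Thus $\gamma=[N_+]-[N_-]$, where $N_\pm$ are effective, are supported in $N$, and have no common component.

Now assume that $L-\gamma$ is nef and $N_-\neq0$. Let $s>0$ be the largest number with $N-sN_-\geq0$. Then
\[
(1+s)L=\big(H+s(L-\gamma)\big)+[N-sN_-+sN_+].
\]
The first summand is a K\"ahler class. The second is effective, and its support is strictly contained in $\supp N$. This contradicts the choice of $N$.
\end{proof}

We also need a special case of the solution of Teissier's problem \cite{BFJ,FuXiao}.

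\begin{corollary}\label{cor:teissier}
If $\alpha,\beta$ are nef and the numbers $\alpha^j\beta^{d-j}$, for $0\leq j\leq d$, are all equal and positive, then $\alpha=\beta$.
\end{corollary}

\begin{proof}
We may assume that $L=\alpha+\beta$ is split. By Proposition~\ref{prop:effective} both $\alpha-\beta$ and $\beta-\alpha$ are classes of effective divisors, so they vanish.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $F$ be nef and let $A$ be a split nef class, with $F^2A^{d-2}=0$ and $FA^{d-1}>0$. Let $\Delta_0,\Delta_1$ be effective divisors of class $F$ whose supports meet. Then they have a common component $\Gamma$ with $\Gamma A^{d-1}>0$.
\end{lemma}

\begin{proof}
Write $A=H+[N]$ and $\langle\alpha,\beta\rangle=\alpha\beta H^{d-2}$. Replacing the factors $A$ by $H$ one at a time gives $0\leq\langle F,F\rangle\leq F^2A^{d-2}=0$. As $F$ is nef, every component $\Gamma$ of $\Delta_1$ satisfies $\langle\Delta_0,\Gamma\rangle=\langle F,\Gamma\rangle=0$. So if $\Gamma$ meets $\Delta_0$, it is a component of $\Delta_0$.

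It follows that $\supp\Delta_0$ contains a connected component of $\supp\Delta_1$. Let $Z$ be the part of $\Delta_1$ supported there. Then $\langle Z,Z\rangle=\langle Z,F\rangle=\langle F,F\rangle=0$. By the Hodge index theorem $[Z]$ is a positive multiple of $F$. Hence $ZA^{d-1}>0$, and some component of $Z$ is as required.
\end{proof}

\subsection{Logarithmic forms}
Let $\Delta=\sum a_\Gamma\Gamma$ be a divisor of class zero. By the $\partial\bar\partial$-lemma there is a real function $g_\Delta$ on $Y\setminus\supp\Delta$, unique up to a constant, which near every point of $Y$ is the sum of a pluriharmonic function and $\sum a_\Gamma\log|f_\Gamma|$. Here $f_\Gamma$ is a local equation of $\Gamma$. We set
\[
\eta_\Delta=2\,\partial g_\Delta .
\]
This is a closed meromorphic $1$-form with residue $a_\Gamma$ along $\Gamma$, and it depends linearly on $\Delta$.

\begin{definition}
A \emph{fibre triple} of class $F$ consists of non-zero effective divisors $\Delta_0,\Delta_1,\Delta_\infty$ of class $F$ with pairwise disjoint supports.
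\end{definition}

\begin{lemma}\label{lem:forms}
Let $(\Delta_0,\Delta_1,\Delta_\infty)$ be a fibre triple of class $F$, and put $\eta=\eta_{\Delta_0-\Delta_\infty}$ and $\eta^*=\eta_{\Delta_1-\Delta_\infty}$.
\begin{enumerate}
\item The forms $\eta,\eta^*$ are linearly independent over $\CC$, and $\eta\wedge\eta^*=0$.
\item Let $\tilde\eta=\eta_{\tilde\Delta_0-\tilde\Delta_\infty}$ come from a second fibre triple, of class $\tilde F$. If $F\tilde F\neq0$ in $H^4(Y,\RR)$, then $\eta\wedge\tilde\eta\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Independence is clear from the residues. Let $g,g^*$ be the potentials of $\eta,\eta^*$. The map $g\colon Y\setminus\supp(\Delta_0+\Delta_\infty)\to\RR$ is proper and surjective, and it is bounded on $\Delta_1$. Choose a non-zero smooth function $\chi\geq0$ on $\RR$ with compact support disjoint from $g(\supp\Delta_1)$. The form $\theta=\chi(g)\,dg\wedge d^cg$ is closed, because $g$ is pluriharmonic. It has compact support in the region where $g^*$ is pluriharmonic. For a K\"ahler form $H$, Stokes' theorem gives
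\[
\int_Y\theta\wedge dg^*\wedge d^cg^*\wedge H^{d-2}
=\int_Yd\big(g^*\,\theta\wedge d^cg^*\wedge H^{d-2}\big)=0 .
\]
The integrand on the left is a positive multiple of $\chi(g)\,|\eta\wedge\eta^*|^2H^d$. So $\eta\wedge\eta^*$ vanishes on an open set, and hence everywhere.

(2) Some component $\Gamma$ of $\Delta_0$ has $[\Gamma]\tilde F\neq0$. It meets both $\tilde\Delta_0$ and $\tilde\Delta_\infty$, so it is contained in neither. The potential of $\tilde\eta$ is therefore unbounded on $\Gamma$, and $\tilde\eta|_\Gamma\neq0$. The residue of $\eta\wedge\tilde\eta$ along $\Gamma$ is a non-zero multiple of $\tilde\eta|_\Gamma$.
\end{proof}

\subsection{Homomorphisms of fields}
Let $K$ be an extension of $\Qbar$ of transcendence degree at least three. Elements of $K\setminus\Qbar$ are called non-constant, and \emph{independent} means algebraically independent over $\Qbar$.

\begin{definition}
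Let $\cS$ be a set of non-constant elements of $K$. A map $x\mapsto x'$ from $\cS$ to the non-zero elements of a field is \emph{admissible} if
\begin{enumerate}
\item $(1-x)'=1-x'$ whenever $x,1-x\in\cS$, and
\item $(xy)'=x'y'$ whenever $x,y,xy\in\cS$ and $x,y$ are independent.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:admissible}
Let $r_1,\ldots,r_m\in K$ be non-constant, and let $P_1,\ldots,P_l$ be polynomials with integer coefficients vanishing at $(r_1,\ldots,r_m)$. There is a finite set $\cS\supset\{r_1,\ldots,r_m\}$ such that every admissible map on $\cS$ satisfies $P_j(r_1',\ldots,r_m')=0$ for all $j$.
\end{lemma}

\begin{proof}
Otherwise an ultraproduct of counterexamples, indexed by the finite sets $\cS$, is an admissible map on all of $K\setminus\Qbar$ which violates one of the equations. So it suffices to extend every admissible map on $K\setminus\Qbar$ to a ring homomorphism $\psi$ on $K$.

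Put $\psi(0)=0$. For $a\neq0$ put $\psi(a)=(at)'/t'$, where $t$ is transcendental over $\Qbar(a)$. If $a$ is non-constant this equals $a'$. If $a$ is constant, any two choices of $t$ can be compared with a third choice $u$ independent of each, using $(at)'u'=(atu)'=t'(au)'$. So $\psi$ is well defined.

Given $a,b\in K$, choose $t$ transcendental over $\Qbar(a,b)$. For $a,b\neq0$ we get
\[
\psi(ab)=\frac{(abt)'}{(bt)'}\cdot\frac{(bt)'}{t'}=\psi(a)\psi(b).
\]
If moreover $a/b$ is non-constant, then $\psi(b-a)=\psi(b)\big(1-\psi(a/b)\big)=\psi(b)-\psi(a)$. Exchanging $a$ and $b$ shows that $\psi(-1)=-1$. Hence $\psi(a-t)=\psi(a)-\psi(t)$ for every $a$, including $a=0$, and likewise for $b$. Finally, for any $a\neq b$ the ratio $(a-t)/(b-t)$ is non-constant, so
\[
\psi(b-a)=\psi(b-t)-\psi(a-t)=\psi(b)-\psi(a).\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We begin with the construction of $W$ and $D_1,\ldots,D_n$. Put $K=\Qbar(X)$. For each $i\leq k$ choose a basis $s_{i0},s_{i1},\ldots$ of $H^0(X,A_i)$. All of these data are defined over a number field $k_0$. Let $\Spec R$ be an affine open subset of the $k_0$-model of $X$ on which the functions $s_{ij}/s_{i0}$ are regular.

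Choose generators $r_1,\ldots,r_m$ of $R$ as a $\QQ$-algebra which include the $s_{ij}/s_{i0}$ for $j\neq0$. We may take them non-constant, since a constant $a$ can be replaced by $t$ and $a+t$. Apply Lemma~\ref{lem:admissible} to generators of the ideal of relations among the $r_i$. We obtain a finite set $\cS\subset K$ with the following property:
\begin{equation}\label{eq:S}
\begin{gathered}
\text{every admissible map from $\cS$ to a field of characteristic zero}\\
\text{agrees on $r_1,\ldots,r_m$ with a ring homomorphism defined on $R$.}
\end{gathered}
\end{equation}
Among the $r_i$ there is a transcendence basis of $K$. Let $\cS^+$ be obtained from $\cS$ by adding $xy$ and $(1-x)/(1-xy)$ for all independent $x,y\in\cS$.

Let $X_1\to X$ be a smooth projective birational model on which every $x\in\cS^+$ is a morphism to $\PP^1$, and put $F_x=x^*\cO(1)$. Let $\cG$ be the finite set of prime divisors of $X_1$ which occur in a fibre $x^*(0)$, $x^*(1)$ or $x^*(\infty)$ with $x\in\cS^+$, or in the pull-back of some $\dv s_{ij}$.

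Choose a very ample divisor $A$ on $X_1$ such that $A-G$ and $A-G-\tilde G$ are very ample for all $G,\tilde G\in\cG$. Fix two general sections $y_1,y_2$ of $A$. For $G\in\cG$, with defining section $s_G$, consider the subspaces
\[
V_0=s_G\cdot H^0(X_1,A-G),\qquad V_1=V_0+\Qbar\,y_1,\qquad V_2=V_1+\Qbar\,y_2
\]
of $H^0(X_1,A)$. Their base ideals are $(s_G)$, $(s_G,y_1)$ and $(s_G,y_1,y_2)$. Let $W\to X_1$ be a smooth projective birational model on which these ideals, for all $G$, become the ideals of divisors $E_0^G\geq E_1^G\geq E_2^G$. We omit pull-backs to $W$ from the notation, and put
\[
L_j^G=A-E_j^G\quad(j=0,1,2),\qquad L_3^G=A .
\]
The $L_j^G$ are basepoint-free. They are big, because $L_0^G=A-G$ is big.

\begin{lemma}\label{lem:gadget}
On $W$ the following hold for $G,\tilde G\in\cG$.
\begin{enumerate}
\item $(L_j^G)^{d-2}\,(L_j^G-L_{j-1}^G)=0$ for $j=1,2,3$.
\item $A^{d-1}(L_3^G-L_1^G)=0$ and $A^{d-2}L_1^G(L_1^G-L_0^G)=0$.
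\item If $G$ and $\tilde G$ are disjoint, then $L_1^G+L_1^{\tilde G}-A$ is basepoint-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$. The space $V_j$ generates $L_j^G$, and the sections coming from $V_{j-1}$ vanish along $E_{j-1}^G-E_j^G$. So the remaining section $y_j$ trivializes $L_j^G$ on the support of this divisor, and $L_j^G(L_j^G-L_{j-1}^G)=0$. Since $d\geq3$, this gives (1) for $j=1,2$. It also gives the second equation in (2).

The images of $E_2^G$ and $E_1^G$ in $X_1$ have codimension three and two. This gives (1) for $j=3$ and the first equation in (2).

In (3), the space $s_Gs_{\tilde G}H^0(X_1,A-G-\tilde G)+\Qbar\,y_1$ has base ideal $(s_Gs_{\tilde G},y_1)$. By disjointness this is the product $(s_G,y_1)(s_{\tilde G},y_1)$, so the space generates $A-E_1^G-E_1^{\tilde G}$.
\end{proof}

We define $D_1,\ldots,D_n$ to be the list consisting of
\begin{itemize}
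\item the divisors $A_1,\ldots,A_k$;
\item the $F_x$ for $x\in\cS^+$;
\item the $L_j^G$ for $G\in\cG$ and $0\leq j\leq3$;
\item the $L_1^G+L_1^{\tilde G}-A$ for disjoint $G,\tilde G\in\cG$.
\end{itemize}
Let $V\subset H^2(W,\RR)$ be their span. It contains the class $A-L_0^G$ of each $G\in\cG$.

For the rest of the proof we fix a realization $(Y,\delta)$, with $f_\delta=\lambda f_D$.

\begin{lemma}\label{lem:iota}
There is a linear map $\iota\colon V\to H^{1,1}(Y,\RR)$ with $\iota(D_i)=\delta_i$. It multiplies all intersection numbers by $\lambda$.
\end{lemma}

\begin{proof}
Suppose that $\sum c_iD_i=0$ in $V$, with all $|c_i|\leq1$. The classes $\sum(1+c_i)\delta_i$ and $\sum(1-c_i)\delta_i$ are nef, and all their mixed intersection numbers equal $\lambda(\sum D_i)^d>0$. They coincide by Corollary~\ref{cor:teissier}, so $\sum c_i\delta_i=0$. The second claim restates $f_\delta=\lambda f_D$.
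\end{proof}

After a modification of $Y$ all the classes $\iota(L_j^G)$ are split. By Lemma~\ref{lem:gadget}(1) we may apply Proposition~\ref{prop:effective} to $L=\iota(L_j^G)$ and $\gamma=\iota(L_j^G-L_{j-1}^G)$. This gives an effective divisor $N_j^G$ of class $\gamma$. We set
\[
\tau(G)=N_1^G+N_2^G+N_3^G
\]
and extend $\tau$ linearly to all divisors supported on $\cG$. For such a divisor $Z$ the class of $\tau(Z)$ is $\iota(Z)$, and $\tau(Z)$ is effective if $Z$ is.

\begin{lemma}\label{lem:triples}
For $x\in\cS^+$ the divisors $\Delta_{x,t}=\tau(x^*(t))$, for $t=0,1,\infty$, form a fibre triple of class $\iota(F_x)$.
\end{lemma}

\begin{proof}
Write $\alpha=\iota(A)$. We claim that for disjoint $G,\tilde G\in\cG$ the divisors $\tau(G)$ and $\tau(\tilde G)$ have no common component $\Gamma$ with $\Gamma\alpha^{d-1}>0$.

Suppose $\Gamma$ is one. By the first equation in Lemma~\ref{lem:gadget}(2) it is not a component of $N_2^G+N_3^G$, so it is a component of $N_1^G$. The second equation then gives $\Gamma\alpha^{d-2}\iota(L_1^G)=0$. The same holds for $\tilde G$. As $\iota(L_1^G+L_1^{\tilde G}-A)$ is nef, we obtain
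\[
0\leq\Gamma\,\alpha^{d-2}\,\iota(L_1^G+L_1^{\tilde G}-A)=-\Gamma\alpha^{d-1}<0,
\]
which proves the claim.

Different fibres of $x$ are disjoint on $X_1$. Moreover $F_x^2=0$ and $F_xA^{d-1}>0$. So the result follows from the claim and Lemma~\ref{lem:disjoint}.
\end{proof}

For $u\in K^*$ whose divisor on $X_1$ is supported on $\cG$, the divisor $\tau(\dv u)$ has class zero. We write $\eta_u$ for $\eta_{\tau(\dv u)}$, so that
\begin{equation}\label{eq:additive}
\eta_{uv}=\eta_u+\eta_v .
\end{equation}
For $x\in\cS^+$, the forms $\eta_x$ and $\eta_{1-x}$ are those attached to the fibre triple of $x$ in Lemma~\ref{lem:forms}(1). Hence there is a non-constant meromorphic function $a_x$ on $Y$ with $\eta_{1-x}=-a_x\eta_x$. We define
\[
x'=\frac{a_x}{1+a_x},\qquad\text{so that}\qquad\eta_{1-x}=-\frac{x'}{1-x'}\,\eta_x .
\]
This imitates the relation between $d\log(1-x)$ and $d\log x$.

\begin{proposition}\label{prop:functions}
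The map $x\mapsto x'$ is admissible on $\cS$. There is a constant $c>0$ such that, for all $x\in\cS$, the function $x'$ is a holomorphic map $Y\to\PP^1$ with
\[
\tau(\dv x)=c\,\dv x'\qquad\text{and}\qquad\iota(F_x)=c\,(x')^*\cO(1).
\]
\end{proposition}

\begin{proof}
If $x$ and $1-x$ lie in $\cS$, then $a_{1-x}=1/a_x$, and so $(1-x)'=1-x'$.

Let $x,y\in\cS$ be independent. Then $F_xF_yA^{d-2}>0$, so $\eta_x\wedge\eta_y\neq0$ by Lemma~\ref{lem:forms}(2). Put $z=xy$ and $u=(1-x)/(1-z)$. Both lie in $\cS^+$, and $1-u=x(1-y)/(1-z)$. From \eqref{eq:additive} we get
\[
\eta_u=(a_z-a_x)\,\eta_x+a_z\,\eta_y,\qquad
\eta_{1-u}=(1+a_z)\,\eta_x+(a_z-a_y)\,\eta_y .
\]
The equation $\eta_u\wedge\eta_{1-u}=0$ therefore reads
\[
a_z(1+a_x+a_y)=a_xa_y .
\]
In particular $1+a_x+a_y\neq0$. We also get $(1+a_z)(1+a_x+a_y)=(1+a_x)(1+a_y)$. Dividing the two equations gives $z'=x'y'$. Thus the map is admissible.

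For $v\in\cS^+$ both $\eta_v$ and $a_v\eta_v$ are closed, so $dv'\wedge\eta_v=0$. We may therefore write $\eta_v=c_v\,dv'/v'$ with $c_v\neq0$ meromorphic. Using again that $\eta_v$ is closed, we find $dc_v\wedge\eta_v=0$. For $x,y,z$ as above, $\eta_z=\eta_x+\eta_y$ becomes
\[
c_z\Big(\frac{dx'}{x'}+\frac{dy'}{y'}\Big)=c_x\frac{dx'}{x'}+c_y\frac{dy'}{y'} .
\]
As $\eta_x\wedge\eta_y\neq0$, this gives $c_x=c_y$. The differential of this function is proportional to both $\eta_x$ and $\eta_y$, so it is zero. Since $d\geq3$ and $\cS$ contains a transcendence basis, any two elements of $\cS$ are each independent of a common third element of $\cS$. So $c_x=c$ is one constant for all $x\in\cS$.

We now have $\eta_x=c\,d\log x'$ and $\eta_{1-x}=c\,d\log(1-x')$. Taking residues,
\[
\Delta_{x,0}-\Delta_{x,\infty}=c\,\dv x',\qquad
\Delta_{x,1}-\Delta_{x,\infty}=c\,\dv(1-x') .
\]
In particular $c$ is real. If it were negative, then $x'$ and $1-x'$ would both vanish along $\Delta_{x,\infty}$. So $c>0$. The divisors of zeros and poles of $x'$ are then $\Delta_{x,0}/c$ and $\Delta_{x,\infty}/c$. They are disjoint, so $x'$ is a holomorphic map to $\PP^1$, and the formula for $\iota(F_x)$ follows.
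\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:functions} and \eqref{eq:S} there is a ring homomorphism from $R$ to the field of meromorphic functions on $Y$ which sends $r_i$ to $r_i'$. Elements of $k_0$ are algebraic over $\QQ$, so they are sent to constants. Let $\sigma\in\Gal(\Qbar/\QQ)$ extend the resulting embedding of $k_0$. We obtain a meromorphic map $\varphi$ from $Y$ to $X^\sigma$ with $\varphi^*r_i^\sigma=r_i'$. After a modification it is holomorphic.

Let $x_1,\ldots,x_d$ be a transcendence basis chosen among the $r_i$. The map $(x_1,\ldots,x_d)\colon X_1\to(\PP^1)^d$ has degree $e=F_{x_1}\cdots F_{x_d}>0$, and so does its conjugate. By Proposition~\ref{prop:functions} the map $(x_1',\ldots,x_d')\colon Y\to(\PP^1)^d$ has degree $\lambda c^{-d}e$. It factors through $\varphi$, so $\varphi$ is surjective and
\begin{equation}\label{eq:degree}
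\lambda=c^d\deg\varphi .
\end{equation}

It remains to identify the classes. Fix $i\leq k$ and let $Z_j=\dv s_{ij}$. We write $\tau(Z_j)$ for $\tau$ of the pull-back of $Z_j$ to $X_1$. Proposition~\ref{prop:functions}, applied to $s_{ij}/s_{i0}$, shows that
\[
N=\tau(Z_j)-c\,\varphi^*Z_j^\sigma
\]
does not depend on $j$. The $\tau(Z_j)$ are effective and the $\varphi^*Z_j^\sigma$ have no common point, so $N$ is effective.

Thus $\delta_i$ and $\beta=c\,\varphi^*A_i^\sigma$ are nef classes with $\delta_i-\beta=[N]$, and the numbers $\delta_i^{\,j}\beta^{d-j}$ are non-decreasing in $j$. By \eqref{eq:degree} we have $\delta_i^d=\lambda A_i^d=\beta^d$. So all these numbers are equal, and Corollary~\ref{cor:teissier} gives $\delta_i=\beta$.
\end{proof}

In the two corollaries below, $X$ and $D$ are as in Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:domination}
A compact K\"ahler $d$-fold $Y$ has a modification which realizes $f_D$ if and only if there is a dominant meromorphic map from $Y$ to a Galois conjugate of $X$. In this case $Y$ is projective.
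\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:main}. Conversely, if $Y$ dominates $X^\sigma$, then a modification of $Y$ maps onto $W^\sigma$, and the pull-backs of the $D_i^\sigma$ realize $f_D$. Such a $Y$ is Moishezon and K\"ahler, hence projective.
\end{proof}

\begin{corollary}\label{cor:torelli}
Suppose $X$ is of general type. Then every realization of $f_D$ satisfies $\vol(K_Y)\geq\vol(K_X)$, with equality if and only if $Y$ is birational to a Galois conjugate of $X$. Equality is attained by $W$.
\end{corollary}

\begin{proof}
The canonical volume is invariant under birational maps and conjugation. On the modification given by Theorem~\ref{thm:main} the divisor $K_Y-\varphi^*K_{X^\sigma}$ is effective. So $\vol(K_Y)\geq\deg\varphi\cdot\vol(K_X)>0$, and equality with $\vol(K_X)$ forces $\deg\varphi=1$.
\end{proof}

\section{Application to K\"ahler classes}\label{sec:kahler}

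Fix an elliptic curve $E$ over $\QQ$ without complex multiplication, and put $X=E^3$. Let $\theta_1,\theta_2,\theta_3$ be the pull-backs to $X$ of a holomorphic $1$-form $\theta$ with $\int_Ei\theta\wedge\bar\theta=1$. We set
\[
e_{ab}=i\,\theta_a\wedge\bar\theta_b,\qquad
\omega=e_{11}+e_{22}+e_{33},\qquad
S_{ab}=\tfrac12(e_{ab}+e_{ba}),\qquad dV=e_{11}e_{22}e_{33}.
\]
We identify a complex $(1,1)$-form $u=\sum u_{ab}e_{ab}$ with the matrix $(u_{ab})$. Then $\bar u$ corresponds to the adjoint matrix, and
\begin{equation}\label{eq:pointwise}
u\wedge\omega^2=2\tr u\;dV,\qquad u\wedge v\wedge\omega=(\tr u\tr v-\tr uv)\,dV .
\end{equation}
The space $H^{1,1}(X,\RR)$ consists of the Hermitian matrices. Since $\operatorname{End}(E)=\ZZ$, the subspace $\NS(X)_\RR$ consists of the real symmetric ones. It is spanned by divisors defined over $\QQ$.

A complement to $\NS(X)_\RR$ is spanned by the three transcendental classes
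\[
\beta_a=i\sum_{j,l}\varepsilon_{ajl}\,e_{jl},
\]
where $\varepsilon_{ajl}$ is the sign symbol. For $t\in\RR^3$ and a real symmetric matrix $s$ one has $\det(s+\sum t_a\beta_a)=\det s-t^{T}st$, and the cube of a class is six times its determinant. Hence for all $s,s'\in\NS(X)_\RR$,
\begin{equation}\label{eq:beta}
\beta_a\,s\,s'=0,\qquad\beta_a\beta_b\,s=-2s_{ab},\qquad\beta_a\beta_b\beta_j=0 .
\end{equation}
In particular
\begin{equation}\label{eq:beta2}
\sum_{a,b}\beta_a\beta_bS_{ab}=-12,\qquad\sum_a\beta_a^2\,\omega=-6 .
\end{equation}

A cover of $X$ can have many more divisors than $X$. We first show that the new classes cannot imitate the $\beta_a$, not even approximately. As in \cite{Zeng}, we use a Hodge--Riemann relation in higher degree and estimate the unknown Lefschetz component by duality.

\begin{proposition}\label{prop:covers}
Let $\varphi\colon Y\to X$ be a surjective holomorphic map from a compact K\"ahler threefold, and let $\gamma_1,\gamma_2,\gamma_3\in H^{1,1}(Y,\RR)$ satisfy $\varphi_*\gamma_a=0$. Then
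\[
6\sum_{a,b}\gamma_a\gamma_b\,\varphi^*S_{ab}\;\geq\;11\sum_a\gamma_a^2\,\varphi^*\omega .
\]
\end{proposition}

\begin{proof}
We omit $\varphi^*$. The $\theta_a$ form a coframe on a dense open subset of $Y$ of full measure, and \eqref{eq:pointwise} holds there. The $\gamma_a$ are orthogonal to all classes pulled back from $X$. The class $\omega$ is a limit of K\"ahler classes and $\omega^3>0$. So by the Hodge index theorem the form $Q(u,v)=-\int_Yuv\omega$ is positive semidefinite on the real $(1,1)$-classes orthogonal to $\omega^2$. Put
\[
P=\sum_aQ(\gamma_a,\gamma_a)\geq0,\qquad T=-\sum_{a,b}\gamma_a\gamma_bS_{ab}.
\]
We have to show that $T\leq\frac{11}{6}P$.

Consider the classes $w_l=\sum_{a,j}\varepsilon_{ajl}\,\gamma_a\wedge\theta_j\in H^{2,1}(Y)$. The Hermitian form $\|\xi\|^2=\int_Yi\xi\wedge\bar\xi\wedge\omega^2$ is positive definite on $H^{1,0}(Y)$. Hence there are unique holomorphic $1$-forms $\xi_l$ with $\omega^2\xi_l=\omega w_l$ in $H^{3,2}(Y)$, and they vary continuously if $\omega$ is perturbed to a K\"ahler class. The class $p_l=w_l-\omega\xi_l$ is primitive. The Hodge--Riemann relation in degree three gives, in the limit,
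\[
0\leq-i\int_Yp_l\wedge\bar p_l=\|\xi_l\|^2-i\int_Yw_l\wedge\bar w_l .
\]
We sum over $l$ and use $\sum_l\varepsilon_{ajl}\varepsilon_{bml}=\delta_{ab}\delta_{jm}-\delta_{am}\delta_{jb}$. With $M=\sum_l\|\xi_l\|^2$ this yields
\begin{equation}\label{eq:lower}
M\geq T-P .
\end{equation}

Write $\xi_l=\sum_b\xi_{lb}\theta_b$ and $\Xi=(\xi_{lb})$. With $|\cdot|$ the Hilbert--Schmidt norm, $M=2\int_Y|\Xi|^2dV$. For all $l,j$ we have
\begin{equation}\label{eq:orthogonal}
\int_Y\xi_l\wedge\bar\theta_j\wedge\omega^2=\int_Yw_l\wedge\bar\theta_j\wedge\omega=0 .
\end{equation}
So the closed form $u=\sum_li\xi_l\wedge\bar\theta_l$, whose matrix is $\Xi^T$, is orthogonal to $\omega^2$. Applying the Hodge index theorem to its real and imaginary parts gives $Q(u,\bar u)\geq0$. By \eqref{eq:pointwise} this says
\begin{equation}\label{eq:trace}
\int_Y|\tr\Xi|^2dV\leq\int_Y|\Xi|^2dV .
\end{equation}

Next put $v_a=\sum_{j,l}\varepsilon_{ajl}\,i\theta_j\wedge\bar\xi_l$. These closed forms are orthogonal to $\omega^2$ by \eqref{eq:orthogonal}, and
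\[
M=\sum_l\int_Yi\,w_l\wedge\bar\xi_l\wedge\omega=-\sum_aQ(\gamma_a,\re v_a).
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
M^2\leq P\sum_aQ(\re v_a,\re v_a).
\end{equation}
The matrix of $v_a$ has entries $(v_a)_{jb}=\sum_l\varepsilon_{ajl}\,\overline{\xi_{lb}}$. Therefore
\[
\sum_a|v_a|^2=2|\Xi|^2,\qquad
\sum_a\big(\tr v_a^2-(\tr v_a)^2\big)=\overline{\tr\Xi^2-(\tr\Xi)^2}.
\]
Write $\Xi=sI+\Xi_0$ with $\Xi_0$ traceless. Then
\[
\big|\tr\Xi^2-(\tr\Xi)^2\big|=\big|\tr\Xi_0^2-6s^2\big|\leq|\Xi_0|^2+6|s|^2=|\Xi|^2+\tfrac13|\tr\Xi|^2 .
\]
We have $2Q(\re v,\re v)=Q(v,\bar v)+\re Q(v,v)$. Using \eqref{eq:pointwise} and \eqref{eq:trace} we obtain
\[
\sum_aQ(\re v_a,\re v_a)\leq\frac12\int_Y\Big(3|\Xi|^2+\tfrac13|\tr\Xi|^2\Big)dV\leq\frac53\int_Y|\Xi|^2dV=\frac56M .
\]
So \eqref{eq:CS} gives $M\leq\frac56P$, and \eqref{eq:lower} gives $T\leq\frac{11}{6}P$.
\end{proof}

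Now choose very ample divisors $A_1,\ldots,A_6$ on $X$ which are defined over $\QQ$ and form a basis of $\NS(X)_\RR$. Let $\pi\colon W\to X$ and $D_1,\ldots,D_n$ be given by Theorem~\ref{thm:main}.

For any realization $(Y,\delta)$ of $f_D$ and $s=\sum s_iA_i\in\NS(X)_\RR$ we write $s_Y=\sum s_i\delta_i$. The pairing $(s,s')\mapsto s_Ys'_Y\omega_Y$ is a multiple of the corresponding pairing on $X$, so it is non-degenerate. Hence for each class $\kappa$ on $Y$ there is a unique $s\in\NS(X)_\RR$ such that
\[
\kappa^0=\kappa-s_Y\qquad\text{satisfies}\qquad\kappa^0\,s'_Y\,\omega_Y=0\quad\text{for all }s'\in\NS(X)_\RR .
\]

\begin{theorem}\label{thm:inequality}
Let $(Y,\delta)$ be a realization of $f_D$. Any three divisors $\kappa_1,\kappa_2,\kappa_3$ on $Y$ satisfy
\begin{equation}\label{eq:inequality}
6\sum_{a,b}\kappa_a^0\,\kappa_b^0\,(S_{ab})_Y\;\geq\;11\sum_a(\kappa_a^0)^2\,\omega_Y .
\end{equation}
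On the realization $(W,D)$ this inequality fails for some K\"ahler classes $\kappa_1,\kappa_2,\kappa_3$.
\end{theorem}

\begin{proof}
Since $X$ and the $A_i$ are defined over $\QQ$, Theorem~\ref{thm:main} gives, after a modification, a surjection $\varphi\colon Y\to X$ with $s_Y=c\,\varphi^*s$ for all $s$. The class $\kappa_a^0$ is the class of a divisor, so $\varphi_*\kappa_a^0\in\NS(X)_\RR$. By the projection formula $\varphi_*\kappa_a^0$ is orthogonal to $s'\omega$ for all $s'\in\NS(X)_\RR$, and so it is zero. Now \eqref{eq:inequality} follows from Proposition~\ref{prop:covers}.

On $W$ consider $\kappa_a=\pi^*(2\omega+\beta_a)$. The matrix $2\omega+\beta_a$ has eigenvalues $1,2,3$, so $\kappa_a$ is nef. By \eqref{eq:beta} we have $\kappa_a^0=\pi^*\beta_a$. By \eqref{eq:beta2} the two sides of \eqref{eq:inequality} are $-72$ and $-66$, so the inequality fails. It still fails after adding a small rational multiple of an ample divisor to each $\kappa_a$, and the resulting classes are K\"ahler.
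\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
Let $g(x,y)$ be the volume polynomial of $D_1,\ldots,D_n$ and the K\"ahler classes just constructed. Products of one or two rational divisors on $W$ push forward to elements of $\NS(X)_\QQ$ or $\omega\cdot\NS(X)_\QQ$. So the coefficients of $g$ are rational by \eqref{eq:beta}.

Consider the affine space of cubic forms $h(x,y)$ with $h(x,0)=f_D$. The class $s$ in the definition of $\kappa_a^0$ depends linearly on intersection numbers of the form $\kappa_a\delta_i\delta_j$. Thus the difference of the two sides of \eqref{eq:inequality}, divided by the factor $\lambda$ of the realization, is a polynomial function $\Phi$ on this affine space. By Theorem~\ref{thm:inequality} we have $\Phi(g)<0$, while $\Phi(h)\geq0$ whenever $h$ is realized by nef $\RR$-divisors. This proves (1). A sequence $g_m$ as in (2) can be rescaled, by factors tending to $1$, so that $g_m(x,0)=f_D$. Then $\Phi(g_m)\geq0$ for all $m$, which is incompatible with $g_m\to g$.
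\end{proof}

We expect that the condition on $g_m(x,0)$ can be dropped.

\begin{conjecture}\label{con:limit}
The polynomial $g$ of Theorem~\ref{thm:kahler} is not a limit of positive multiples of volume polynomials of nef divisors on complex projective varieties.
\end{conjecture}

\begin{remark}
Proposition~\ref{prop:covers} is uniform in $Y$, so the difficulty lies in Theorem~\ref{thm:main}. For an approximate realization one can only hope for divisors $\Delta_{x,t}$ which are nearly disjoint and have nearly the same class. Lemma~\ref{lem:forms} needs both properties exactly, and we do not know how to restore them.
\end{remark}

\end{document}
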